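\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\inv}{^{-1}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\GEN}[1]{\langle #1 \rangle}
\newcommand{\ov}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\title[Local indices of Schur algebras]{A short computation of the local indices of Schur algebras over an abelian number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Herman, Olteanu and del R\'{\i}o for the largest $r$-local index of a Schur
algebra over an abelian number field $K$, for $r$ an odd prime. It suffices to use factor sets whose values are roots of
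unity of $K$ itself, and this reduces the problem to finding the order of one element of an exterior square.
The proof also corrects one term of the formula, which as originally stated fails for $K=\Q(\sqrt{-5})$ and $r=5$.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Let $K$ be an abelian number field. The central simple $K$-algebras spanned by a finite group of units are called
{\em Schur algebras}, and their classes form the {\em Schur group} $S(K)\subseteq\Br(K)$. If $A$ is a Schur algebra and
$r$ is a rational prime, then $K_r\otimes_K A$ has the same index $m_r(A)$ for all the completions $K_r$ of $K$ above
$r$ \cite{BS}. For a prime $p$, let $S(K)_p$ be the $p$-primary part of $S(K)$ and define $\beta_p(r)$ by
$$p^{\beta_p(r)}=\max\{m_r(A):[A]\in S(K)_p\}.$$

Janusz \cite{Jan} computed this number when $p$ is odd or $\sqrt{-1}\in K$, and Pendergrass \cite{Pen1} studied the
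other case. Herman, Olteanu and del R\'{\i}o corrected the results of \cite{Pen1} and stated a theorem covering all $p$
and all odd $r$ \cite[Theorem 13]{HOR}. (We quote the arXiv version of that paper.) Their proof starts from reduction
theorems of \cite{Jan} and \cite{Pen2}, describes factor sets with values in a twisted cyclic module by generators and
relations, and evaluates the local index on this description. Most of the work is caused by the Galois action on the
values of the factor sets.

The purpose of this article is to prove their theorem without those steps. We first remove the Galois action: every
class in $S(K)_p$ comes from a {\em central} extension of an abelian Galois group by the $p$-power roots of unity of $K$
(Lemma~\ref{Central}). It follows that $p^{\beta_p(r)}$ is the larger of two numbers, the local index of one cyclic
algebra and the order of the exterior product of an inertia generator and a Frobenius element
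(Proposition~\ref{Wedge}). This holds uniformly in $p$ and $K$. Writing the exterior product in coordinates gives the
main result, Theorem~\ref{Main}.

Theorem~\ref{Main} is the theorem of \cite{HOR} with one necessary change: in case (2.b) the group $C^{p^a}$ is replaced
by $D^{p^a}$. The two versions agree except in a single configuration with $p=2$, and there the original version is
false. Corollary~\ref{Compare} identifies that configuration, and an example follows it.

Several ingredients are borrowed. The use of skew pairings, of the auxiliary prime $q_0$ and of the cyclic algebra in
Proposition~\ref{Wedge} goes back to \cite{Jan}, and Notation~\ref{Not} comes from \cite{HOR}. The equality
$m_r(A)=|\xi|$ below is a case of a known formula (see \cite{Yam} and \cite[Theorem 1]{Jan}); we derive it by the usual
argument for tame embedding problems. Lemma~\ref{Central} rests on the standard fact that the center of a group acts
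trivially on its cohomology, often called Sah's lemma (see \cite[III.8]{Bro}). Lemma~\ref{Skew} is also standard; for
related uses of central extensions and exterior squares over $\Q$, see \cite{Fro} and \cite{And}.

Besides Chebotarev's theorem and textbook facts on Brauer groups and cyclotomic fields \cite{Ser}, we use three
classical results.
\begin{itemize}
\item[(A)] (Brauer--Witt, see \cite{Yam}.) $S(K)$ consists of the classes of the crossed products $(E/K,\alpha)$ in
which $E\supseteq K$ is a cyclotomic field and the values of $\alpha$ are roots of unity.
\item[(B)] (See \cite{Yam}.) If $r$ is odd and $A$ is a Schur algebra, then $m_r(A)$ divides $r-1$.
\item[(C)] (Iwasawa, see \cite[Theorem 7.5.3]{NSW}.) For a local field with residue field of order $Q$, the Galois group
of the maximal tamely ramified extension is the profinite group on an inertia generator $\theta$ and a Frobenius element
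$\phi$ with the single relation $\phi\theta\phi\inv=\theta^Q$.
\end{itemize}
We need (B) only to discard the primes $r\not\equiv1 \pmod p$.

Throughout, $\zeta_k$ is a primitive $k$-th root of unity, $\mu_k=\GEN{\zeta_k}$, $v_p$ is the $p$-adic valuation and
$|x|$ is the order of $x$. We fix $p$ and let
$$n=p^a$$
be the number of roots of unity of $p$-power order in $K$. For an abelian group $X$ we put $\ov X=X/X^n$, and $\ov x$
denotes the class of $x\in X$.

\section{Factor set calculations}

Call a field $E\supseteq K$ {\em admissible} if it is an abelian number field and $[E:K]$ is a power of $p$. We write
crossed products as $(E/K,\alpha)=\bigoplus_h Eu_h$, with $u_hz=h(z)u_h$ for $z\in E$ and
$u_hu_{h'}=\alpha_{h,h'}u_{hh'}$. Recall that inflating $\alpha$ to a larger field does not change the Brauer class.

\begin{lemma}\label{Central}
$S(K)_p$ consists of the classes of the algebras $(E/K,\alpha)$ with $E$ admissible and
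$\alpha\in Z^2(\Gal(E/K),\mu_n)$. In particular, $\beta_p(r)\le a$.
\end{lemma}

\begin{proof}
Such a class has order dividing $n$, and it lies in $S(K)$ by inflation and (A).

Conversely, represent a class of $S(K)_p$ by $(E/K,\alpha)$ as in (A). Replacing $\alpha$ by its $p$-part and enlarging
$E$, we may assume that the values of $\alpha$ have $p$-power order and that $\zeta_{pn}\in E$. Choose
$g\in\Gal(E/K)$ that moves $\zeta_{pn}$. It acts on the $p$-power roots of unity of $E$ as $w\mapsto w^t$, where
$v_p(t-1)=a$. Since $\Gal(E/K)$ is abelian, $u_gu_hu_g\inv=\lambda_hu_h$ with $\lambda_h=\alpha_{g,h}\alpha_{h,g}\inv$.
Conjugating $u_hu_{h'}=\alpha_{h,h'}u_{hh'}$ by $u_g$ gives
$$\alpha_{h,h'}^{\,t-1}=\lambda_h\,h(\lambda_{h'})\,\lambda_{hh'}\inv,\qquad\text{that is,}\qquad
\alpha^{t-1}=\partial\lambda .$$
Choose $p$-power roots of unity $\kappa_h$ with $\kappa_h^{t-1}=\lambda_h$, and inflate $\alpha$ and $\kappa$ to a
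cyclotomic field $E'\supseteq E$ containing all the $\kappa_h$. The factor set $\alpha'=\alpha\,(\partial\kappa)\inv$
defines the same Brauer class and satisfies $(\alpha')^{t-1}=1$. So its values lie in $\mu_n$.

Finally, let $E''/K$ be the largest subextension of $E'/K$ of $p$-power degree. As $[E':E'']$ is prime to $p$, the class
of $\alpha'$ is inflated from $H^2(\Gal(E''/K),\mu_n)$.
\end{proof}

Let $H$ be a finite abelian group acting trivially on $\mu_n$. A {\em skew pairing} of $H$ is a bimultiplicative map
$\Psi:H\times H\to\mu_n$ with $\Psi(x,x)=1$ for all $x$. A factor set $\alpha\in Z^2(H,\mu_n)$ defines a central
extension $H_\alpha=\{wu_h:w\in\mu_n,\ h\in H\}$ of $H$. Commutators in $H_\alpha$ are central, so
$$\Psi_\alpha(x,y)=u_xu_yu_x\inv u_y\inv=\alpha_{x,y}\alpha_{y,x}\inv$$
is a skew pairing.

\begin{lemma}\label{Skew}
Every skew pairing of $H$ is of the form $\Psi_\alpha$. For $x,y\in H$, the largest order of $\Psi(x,y)$, as $\Psi$ runs
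over the skew pairings, is the order of $\ov x\wedge\ov y$ in $\bigwedge^2\ov H$.
\end{lemma}

\begin{proof}
Write $H$ as a direct product of cyclic groups, and let $x_i$ denote the components of $x$. Given $\Psi$, the map
$\alpha_{x,y}=\prod_{i<k}\Psi(x_i,y_k)$ is bimultiplicative, hence a factor set, and
$\Psi_\alpha(x,y)=\prod_{i\ne k}\Psi(x_i,y_k)=\Psi(x,y)$. For the second statement, skew pairings correspond to
homomorphisms $\bigwedge^2\ov H\to\mu_n$. These separate points, because $\bigwedge^2\ov H$ has exponent dividing $n$.
\end{proof}

\section{Local index computations}

If $\zeta_p\notin K$ then $\beta_p(r)=0$ by Lemma~\ref{Central}. If $r$ is odd and $r\not\equiv1\pmod p$ then
$\beta_p(r)=0$ by (B). So we now assume that $a\ge1$ and that $r$ is an odd prime with $r\equiv1\pmod p$. Let $e$ be the
ramification index of $K(\zeta_r)/K$ at $r$, let $f$ be the residue degree of $K/\Q$ at $r$, and put
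$$Q=r^f,\qquad \nu(r)=\max\{0,\,a+v_p(e)-v_p(Q-1)\}.$$
Then $e$ divides $r-1$, and $n$ divides $Q-1$ because $\mu_n\subseteq K_r$.

Let $E\supseteq K$ be an abelian number field and $H=\Gal(E/K)$. Since $r$ is odd, the inertia group of $r$ in $H$ is
cyclic. Let $\theta$ be a generator and let $\phi\in H$ be a Frobenius element at $r$, so that $\phi$ raises the roots
of unity of $E$ of order prime to $r$ to the $Q$-th power. If $r$ divides $N$, the ramification index of
$K(\zeta_N)/K(\zeta_r)$ at $r$ is a power of $r$. Hence
\begin{equation}\label{Order}
\text{the $p$-part of $|\theta|$ divides $e$.}
\end{equation}
Let $\omega(E)$ be the order of $\ov\theta\wedge\ov\phi$ in $\bigwedge^2\ov H$. It does not depend on the choices, since
$\phi$ is unique modulo $\GEN\theta$. Restriction preserves inertia generators and Frobenius elements, so
$\omega(E)\le\omega(E')$ for $E\subseteq E'$, with equality if $[E':E]$ is prime to $p$. Thus the maximum of $\omega$ is
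the same over all $E$, over the admissible ones, and over the cyclotomic ones.

\begin{proposition}\label{Wedge}
$p^{\beta_p(r)}=\max\{p^{\nu(r)},\ \max_E\omega(E)\}$.
\end{proposition}

\begin{proof}
Let $A=(E/K,\alpha)$ be as in Lemma~\ref{Central} and $H=\Gal(E/K)$. Let $\mathcal G$ be the absolute Galois group of
$K_r$ and $\pi:\mathcal G\to H$ the restriction map. Since $H$ and $H_\alpha$ are $p$-groups and $p\ne r$, continuous
homomorphisms from $\mathcal G$ to either of them factor through the tame quotient. Take for $\theta,\phi\in H$ the
images of the generators in (C), and put
$$\xi=u_\phi u_\theta u_\phi\inv u_\theta^{-Q}=\Psi_\alpha(\phi,\theta)\,u_\theta^{1-Q}.$$
By \eqref{Order} we have $u_\theta^e\in\mu_n$. So $u_\theta^{Q-1}=(u_\theta^e)^{(Q-1)/e}$ lies in $\mu_{p^{\nu(r)}}$, and
\begin{equation}\label{Cong}
\xi\in\Psi_\alpha(\phi,\theta)\,\mu_{p^{\nu(r)}}.
\end{equation}
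Since $\mu_n$ is central and $n$ divides $Q-1$, the element $\xi$ is unchanged if $u_\theta$ and $u_\phi$ are replaced
by other preimages of $\theta$ and $\phi$ in $H_\alpha$.

We claim that $m_r(A)=|\xi|$. The class of $K_r\otimes_KA$ is the image of $\pi^*[\alpha]$ under the map
$H^2(\mathcal G,\mu_n)\to\Br(K_r)$, which is injective by Hilbert's Theorem 90. So $K_r\otimes_KA$ is split if and only
if $\pi$ lifts to a continuous homomorphism $\mathcal G\to H_\alpha$. By (C), such a lift exists if and only if some
preimages of $\theta$ and $\phi$ satisfy the tame relation, that is, if and only if $\xi=1$. Replacing $\alpha$ by
$\alpha^i$ replaces $\xi$ by $\xi^i$. Hence the class of $K_r\otimes_KA$ has order $|\xi|$, and the claim follows
because index and order agree over a local field.

By the claim and \eqref{Cong},
$$\max\{p^{\nu(r)},m_r(A)\}=\max\{p^{\nu(r)},|\Psi_\alpha(\phi,\theta)|\}.$$
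Take the maximum over $\alpha$ and $E$. By Lemmas~\ref{Central} and \ref{Skew}, it only remains to show that
$\beta_p(r)\ge\nu(r)$.

Let $E$ be the largest admissible subfield of $K(\zeta_r)$. Then $H$ is cyclic and $|\theta|=p^{v_p(e)}$. Choose a
generator $g$ of $H$ with $\theta=g^{|H|/|\theta|}$, and let $A$ be the cyclic algebra defined by $u_g^{|H|}=\zeta_n$.
The group $H_\alpha$ is abelian, so the preimage $u_g^{|H|/|\theta|}$ of $\theta$ gives
$\xi=\zeta_n^{(1-Q)/|\theta|}$. This has order $p^{\nu(r)}$.
\end{proof}

We shall compute $\omega$ in the following coordinates.

\begin{notation}\label{Not}
Let $m$ be the least even positive integer with $K\subseteq\Q(\zeta_m)$, and let $s=v_p(m)$, so that $s\ge a$. Let $b$
be any integer with
$$b\ge s\qquad\text{and}\qquad p^b>2.$$
Put $\zeta=\zeta_{p^{a+b}}$, $M=mp^{a+b-s}$, $F=\Q(\zeta_m,\zeta)=\Q(\zeta_M)$ and
$$G=\Gal(F/K),\qquad C=\Gal(F/K(\zeta)),\qquad D=\Gal(F/K(\zeta+\zeta\inv)).$$
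Fix $\rho,\sigma\in G$ and $B\le C$ such that
$$D=B\times\GEN\rho,\qquad C=B\times\GEN{\rho^2},\qquad G/C=\GEN{\rho C}\times\GEN{\sigma C},$$
and write $\sigma(\zeta)=\zeta^c$. We require that $\rho=1$ if $C=D$, and that $c\equiv1\pmod4$ if $C\ne D$.

From now on $\theta$ is a generator of the inertia group of $r$ in $G$, and $\phi\in G$ is any Frobenius element at $r$.
Write
$$\phi=\rho^{j'}\sigma^j\eta,\qquad \eta\in B,\quad 0\le j'<|\rho|,\quad 0\le j<|\sigma C|.$$
As $r\ne p$, we have $\theta\in C$. Skew pairings of $B$ are extended to $C$ through the projection $C\to B$.
\end{notation}

These choices can be made. The action on $\zeta$ embeds $G/C$ in $(\Z/p^{a+b}\Z)^\times$, and $G/D$ in the quotient of
that group by $\pm1$, which is cyclic. So if $C=D$ then $G/C$ is cyclic, and $v_p(c-1)=a$ for any generator $\sigma C$.
If $C\ne D$ then $-1\in G/C$, which forces $n=2$. In that case $G/C$ is the product of $\GEN{-1}$ and its cyclic
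subgroup of classes congruent to $1$ modulo $4$. The latter contains $1+2^b$, so $G/C$ is not cyclic. To find $\rho$
and $B$ in this case, take a basis of $D$ consisting of elements of prime power order. Let $\rho$ have least order among
the basis elements outside $C$, and multiply the other basis elements outside $C$ by $\rho$. This gives a new basis,
whose elements other than $\rho$ generate a suitable $B$.

Notation~\ref{Not} includes the setting of \cite{HOR}. There $b=s$ if $p$ is odd or $\zeta_4\in K$, and $b$ is a
particular integer greater than $s$ otherwise. (In the definition of $a$ there, ``minimum'' should read ``maximum''.)
The element $\theta$ is taken there in $\Gal(F(\zeta_{q_0})/K)$ for an auxiliary prime $q_0$, which does not change the
inertia group when $r$ divides $m$. Finally, $\phi$ is meant there to be the Frobenius element that fixes the $r$-power
roots of unity. That automorphism need not fix $K$, as $K=\Q(\sqrt3)$ and $r=3$ show, so we allow any Frobenius element.

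\begin{lemma}\label{Coordinates}
Let $N$ be a multiple of $M$ and $H=\Gal(\Q(\zeta_N)/K)$. For each prime $q$ dividing $N$ but not $m$, let
$U_q=(\Z/q^{v_q(N)}\Z)^\times$. The natural maps identify
$$\ov H=\ov G\times\prod_q\ov{U_q}\qquad\text{and}\qquad
\ov G=\GEN{\ov\sigma}\times\ov D=\GEN{\ov\sigma}\times\GEN{\ov\rho}\times\ov B,$$
and $\ov\sigma$ has order $n$.
\end{lemma}

\begin{proof}
Let $N_0$ be the largest divisor of $N$ whose prime factors all divide $m$. Then $H=H_0\times\prod_qU_q$, where
$H_0=\Gal(\Q(\zeta_{N_0})/K)$. Let $V\le(\Z/N_0\Z)^\times$ be the group of classes congruent to $1$ modulo $M/n$. Since
$b\ge s$, the integer $m$ divides $M/n$, so $V\subseteq H_0$. Since $p^b>2$, the Sylow $p$-subgroup of $V$ is cyclic.
The kernel of $H_0\to G$ consists of the classes congruent to $1$ modulo $M$. It has index $n$ in $V$, so it equals
$V^n$. Hence $\ov{H_0}=\ov G$.

The image $T=V/V^n$ of $V$ in $G$ has order $n$. It acts faithfully on $\GEN\zeta$ and fixes
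$\zeta_{p^b}\ne\zeta_{p^b}\inv$, so $T\cap D=1$. Thus $TD/D$ is the subgroup of order $n$ of the cyclic group
$G/D=\GEN{\sigma D}$. If $t=[G:D]$, it follows that $n$ divides $t$ and $\sigma^{t/n}\in TD$. Therefore
$\sigma^t=\delta^n$ for some $\delta\in D$. The surjection $\Z\times D\to G$, $(i,z)\mapsto\sigma^iz$, has kernel
generated by $(t,\delta^{-n})$, which is the $n$-th power of $(t/n,\delta\inv)$. So it induces an isomorphism
$\Z/n\Z\times\ov D\to\ov G$.
\end{proof}

We can now state and prove the formula.

\begin{theorem}\label{Main}
Let $K$ be an abelian number field, let $p$ be a prime and let $r$ be an odd prime. Then $\beta_p(r)=0$ unless
$\zeta_p\in K$ and $r\equiv1\pmod p$. When both conditions hold, $\beta_p(r)$ is given as follows, in
Notation~\ref{Not}.
\begin{enumerate}
\item Suppose that $r\nmid m$, and put $d(r)=\min\{a,v_p(r-1)\}$.
\begin{enumerate}
\item If $G/C$ is not cyclic and $j\not\equiv j'\pmod2$, then $\beta_p(r)=1$.
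\item In all other cases, $\beta_p(r)=\max\{\nu(r),\,v_p(|\eta B^{p^{d(r)}}|)\}$.
\end{enumerate}
\item Suppose that $r\mid m$, and let $p^h$ be the largest order of $\Psi(\theta,\eta)$ for a skew pairing $\Psi$ of $B$
with values in $\mu_{p^a}$.
\begin{enumerate}
\item If $G/C$ is not cyclic, $j\not\equiv j'\pmod2$ and $\theta\notin D^2$, then $\beta_p(r)=1$.
\item In all other cases, $\beta_p(r)=\max\{\nu(r),\,h,\,v_p(|\theta^fD^{p^a}|)\}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion was proved at the start of this section, so assume that $\zeta_p\in K$ and $r\equiv1\pmod p$. The
prime $r$ is unramified in $\Q(\zeta_n)$, so it is not a $p$-th power there. Chebotarev's theorem for
$\Q(\zeta_n,\sqrt[p]{r})/\Q$ gives a prime $q_0\nmid mr$ such that $q_0\equiv1\pmod n$ and $r$ is not a $p$-th power
modulo $q_0$. Let $N$ be any multiple of $Mrq_0$, and use the decomposition of $\ov H$ in Lemma~\ref{Coordinates}. The
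groups $\ov{U_q}$ are cyclic, and $\ov{U_{q_0}}$ has order $n$ and is generated by $\ov r$.

Let $x,y\in\ov H$ be the classes of an inertia generator and a Frobenius element of $H$ that restrict to $\theta$ and
$\phi$. Then
$$y=\ov\sigma^{\,j}\,\ov\rho^{\,j'}\,\ov\eta\,\prod_qy_q,\qquad\text{with } y_q=\ov r^{\,f}\in\ov{U_q}\text{ for }q\ne r.$$
The element $x$ lies in a single factor $Y$ of $\ov H$:
\begin{itemize}
\item If $r\nmid m$, then $e=r-1$ and $x$ generates $Y=\ov{U_r}$, which has order $p^{d(r)}$.
\item If $r\mid m$, then $x=\ov\theta$ lies in $Y=\ov B$, since $\theta\in B\times\GEN{\rho^2}$ and $\ov\rho^{\,2}=1$.
In this case $|x^i|=|\theta^iD^n|$ for all $i$.
\end{itemize}
So $x\wedge y$ lies in the direct summand $\bigwedge^2Y\oplus\bigoplus_Z(Y\otimes Z)$ of $\bigwedge^2\ov H$, where $Z$
runs over the other factors. Its order is the largest order of a component. If $Z=\GEN z$ is cyclic, then
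$Y\otimes Z\cong Y/Y^{|Z|}$, so $|x\otimes z^i|=|x^i|$ when $|Z|=n$. The components are therefore as follows.
\begin{itemize}
\item The factors $\GEN{\ov\sigma}$ and $\GEN{\ov\rho}$ give components of orders $|x^j|$ and $|x^{j'}|$. For the
second, note that either $\rho=1$ and $j'=0$, or $|\ov\rho|=2=n$.
\item For $q\ne r$, the factor $\ov{U_q}$ gives $x^f\otimes\ov r$. Its order is at most $|x^f|$, with equality for
$q=q_0$. If $r\nmid m$, the factor $\ov{U_r}$ gives nothing, as its exterior square is trivial.
\item The factor $\ov B$ gives $x\wedge\ov\eta$. If $r\nmid m$, this is the class of $\eta$ in
$Y\otimes\ov B\cong B/B^{p^{d(r)}}$. If $r\mid m$, it has order $p^h$ by Lemma~\ref{Skew}.
\end{itemize}
The resulting value of $\omega(\Q(\zeta_N))$ does not depend on $N$, so it is the maximum of $\omega$.
Proposition~\ref{Wedge} now yields
\begin{equation}\label{Formula}
p^{\beta_p(r)}=\max\{p^{\nu(r)},\ |x\wedge\ov\eta|,\ |x^f|,\ |x^j|,\ |x^{j'}|\}.
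\end{equation}

It remains to delete the redundant terms. Recall that $|x|$ divides $n$, and that it divides $e$ by \eqref{Order}. We
use the elementary identity
\begin{equation}\label{Lift}
v_p(k^i-1)=v_p(k-1)+v_p(i)\qquad(k\equiv1\bmod p,\ i\ge1),
\end{equation}
which holds except when $p=2$, $k\equiv3\pmod4$ and $i$ is even.

(i) {\em If $r\nmid m$, then $|x^f|\le p^{\nu(r)}$.} We may assume that $x^f\ne1$. If $p=2$ and $r\equiv3\pmod4$, then
$|x|=2$, so $f$ is odd. Hence \eqref{Lift} applies to $r^f$ and gives $\nu(r)\ge a-v_p(f)$. This suffices, as $|x|$
divides $p^a$.

(ii) {\em If $G/C$ is cyclic, then $j'=0$ and $|x^j|\le p^{\nu(r)}$.} We may assume that $x^j\ne1$, so that
$v_p(j)<a\le b$. In particular $j$ is odd if $n=2$, and \eqref{Lift} gives $v_p(c^j-1)=a+v_p(j)<a+b$. Applying $\phi$ to
$\zeta$ shows that $Q\equiv c^j\pmod{p^{a+b}}$. Hence $v_p(Q-1)=a+v_p(j)$ and $\nu(r)\ge v_p(e)-v_p(j)$. This suffices,
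as $|x|$ divides $e$.

(iii) {\em Suppose that $G/C$ is not cyclic,} so that $n=2$. If $x=1$, or if $j$ and $j'$ are both even, then
$x^j=x^{j'}=1$. If $j$ and $j'$ are both odd, then $Q\equiv(-1)^{j'}c^j\equiv3\pmod4$, so $\nu(r)=v_2(e)$ and
$|x|\le2^{\nu(r)}$. The remaining possibility is that $x\ne1$ and $j\not\equiv j'\pmod2$, which describes exactly the
cases (1.a) and (2.a). There one of $x^j$, $x^{j'}$ has order $2$, and so $\beta_2(r)=1$ by \eqref{Formula} and the
bound $\beta_2(r)\le a=1$.

Thus, outside (1.a) and (2.a), the last two terms of \eqref{Formula} can be omitted. This gives (2.b), and together with
(i) it gives (1.b).
\end{proof}

In \cite{HOR} the last term of (2.b) appears as $v_p(|\theta^fC^{p^a}|)$. We finish by determining when that version is
valid.

\begin{corollary}\label{Compare}
In case {\rm(2.b)} one has $\beta_p(r)=\max\{\nu(r),h,v_p(|\theta^fC^{p^a}|)\}$, except when $p^a=2$, $f$ is odd and
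$\theta\in D^2\setminus C^2$. In the exceptional case the left side is $0$ and the right side is $1$.
\end{corollary}

\begin{proof}
There is nothing to prove if $C=D$. Otherwise $p^a=2$, and the orders of $\theta^fC^2$ and $\theta^fD^2$ differ exactly
when $f$ is odd and $\theta\in D^2\setminus C^2$. In that case they are $2$ and $1$ respectively, and $h=0$ because
$\ov\theta=1$. Moreover, $e$ is the order of the image of $\theta$ in $\Gal(\Q(\zeta_r)/\Q)$, and this image is a square.
So $2e$ divides $r-1$, and $\nu(r)=0$.
\end{proof}

The exceptional case does occur. Take $K=\Q(\sqrt{-5})$, $p=2$ and $r=5$. Then $m=20$, $f=1$, and the value of $b$ in
\cite{HOR} is $4$. Inside $\Gal(F/\Q)=(\Z/32\Z)^\times\times(\Z/5\Z)^\times$ we have
$$G=\{(k,l): k\equiv1\bmod 4\iff l=\pm1\},\qquad C=\GEN{(1,-1)},\qquad D=\GEN{(-1,2)}.$$
The inertia group of $5$ is generated by $\theta=(1,-1)=(-1,2)^2$, which lies in $D^2$ but not in $C^2=1$. Hence
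$\beta_2(5)=0$, whereas the formula with $C^2$ gives $1$.

\end{document}
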